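# Tensor Clustering with Planted Structures: A Short Proof of the Statistical and Computational Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the phase transitions that Luo and Zhang obtained for detection and recovery in constant high-order clustering (CHC) and rank-one high-order clustering (ROHC). One second-moment computation gives both detection lower bounds. One recovery algorithm with four starting points, together with a sum test, gives all upper bounds. One reduction gives all computational lower bounds, under the same conjectures on hypergraphic planted clique (HPC) and hypergraphic planted dense subgraph (HPDS). The main simplification is that an algorithm with risk below $1/2$ can be turned into one that almost never reports a cluster in pure noise. A reduction may then make polynomially many attempts, of which only one needs to succeed.

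## 1. Introduction

Measurements indexed by several factors, such as gene, tissue and individual, form a tensor. A basic unsupervised task is to find a block of indices on which the measurements stand out. Luo and Zhang (2022), cited below as LZ, determined when this is possible, and when it is possible in polynomial time, in the model

$$\mathcal Y=\mathcal X+\mathcal Z\in(\mathbb R^n)^{\otimes d}.$$

Here $d\ge2$ is fixed and $\mathcal Z$ has independent $N(0,1)$ entries. Our aim is to prove their main results, Theorems 1 and 2 of LZ, by a few elementary arguments.

### 1.1. Problem Formulations

With $\circ$ denoting the outer product, the two signal classes are

$$\mathscr X_{\rm CHC}=\{\lambda'\,\mathbf 1_{I_1}\circ\cdots\circ\mathbf 1_{I_d}:\ I_i\subseteq[n],\ |I_i|=k,\ \lambda'\ge\lambda\},$$

$$\mathscr X_{\rm ROHC}=\{\mu'\,v_1\circ\cdots\circ v_d:\ v_i\in\mathcal V_{n,k},\ \mu'\ge\mu\}.$$

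The set $\mathcal V_{n,k}$ consists of the unit vectors $v\in\mathbb R^n$ with $k/C_1\le\|v\|_0\le k$ whose nonzero entries have magnitude in $[k^{-1/2},C_2k^{-1/2}]$. Here $C_1>1$ is fixed and $C_2>1$. We put $\mu=\lambda k^{d/2}$, so that $\mathscr X_{\rm CHC}\subseteq\mathscr X_{\rm ROHC}$. Each class leads to two problems.

- **Detection** ($\mathrm{CHC}_D$, $\mathrm{ROHC}_D$): test $\mathcal X=0$ against membership in the class.
- **Recovery** ($\mathrm{CHC}_R$, $\mathrm{ROHC}_R$): find the support $S(\mathcal X)$, the tuple of supports of the $d$ factors.

### 1.2. Main Results

We work in the asymptotic regime of LZ. For fixed $\alpha\in[0,1]$ and $\beta\in\mathbb R$,

$$n\to\infty,\qquad 1\le k<n,\qquad k=n^{\alpha+o(1)},\qquad \lambda=n^{-\beta+o(1)}.\tag{A}$$

Table 1 defines a statistical threshold $\beta^s$ and a computational threshold $\beta^c$ for each problem. We call a problem *hard* if every sequence of polynomial-time algorithms has $\liminf$ risk at least $1/2$.

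| | $\mathrm{CHC}_D$ | $\mathrm{CHC}_R$ | $\mathrm{ROHC}_D$ and $\mathrm{ROHC}_R$ |
|---|---|---|---|
| $\beta^s$ | $(d\alpha-\frac d2)\vee\frac{(d-1)\alpha}2$ | $\frac{(d-1)\alpha}2$ | $\frac{(d-1)\alpha}2$ |
| Attained by | rule (a), sum test | rule (a) | rule (a) |
| $\beta^c$ | $(d\alpha-\frac d2)\vee0$ | $(d-1)(\alpha-\frac12)\vee0$ | $(\frac{d\alpha}2-\frac d4)\vee0$ |
| Attained by | rule (b), sum test | rules (b), (c) | rules (b), (d) |

*Table 1. Thresholds, and the rules of Algorithm 1 that attain them.*

**Theorem 1 (Phase Transitions in CHC).** *Under (A), each of $\mathrm{CHC}_D$ and $\mathrm{CHC}_R$ behaves as follows.*

(i) *If $\beta>\beta^s$, the minimax risk tends to $1$.*

(ii) *If $\beta^c<\beta<\beta^s$, some algorithm has risk tending to $0$, but the problem is hard. Hardness assumes the HPDS conjecture for $\mathrm{CHC}_R$ with $\alpha>1/2$, and the HPC conjecture otherwise.*

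(iii) *If $\beta<\beta^c$, some polynomial-time algorithm has risk tending to $0$.*

**Theorem 2 (Phase Transitions in ROHC).** *Under (A), assertions (i)–(iii) hold for $\mathrm{ROHC}_D$ and $\mathrm{ROHC}_R$. Hardness assumes the HPC conjecture and, when $\alpha>1/2$, that*

$$k\le\Big(1-\frac1{C_1}\Big)\frac n8,\qquad C_2\ge2+\frac{\log n}{2\log(n/k)}.\tag{C}$$

**Remark 1 (The Constants in $\mathcal V_{n,k}$).** LZ leave $C_1$ and $C_2$ unspecified. Their reduction (Lemma 2 there) requires $k<n/C$ for a large $C$. Its proof checks the lower bound on the nonzero entries of $v_i$ but not the upper bound, which amounts to taking $C_2=\infty$. Condition (C) covers that case and also enforces the upper bound.

For $\alpha<1$, condition (C) holds for large $n$ with any constants $C_1>1$ and $C_2>2+1/(2-2\alpha)$. For $\alpha=1$ it needs $C_2$ to grow, and $C_2=\log n$ is enough. We do not prove ROHC hardness for $\alpha>1/2$ without (C). Every other assertion holds for all $C_1,C_2>1$.

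### 1.3. Comparison with the Original Proof and Our Contributions

**(Statistical lower bounds)** LZ use a truncated second moment for CHC and a separate estimate on powers of a stopped random walk for ROHC. We treat both models at once by bounding the $d$th power of an overlap by a multiple of its square.

**(Algorithms)** LZ analyze five recovery algorithms and several tests. We use one algorithm that serves for both tasks, and the sum test. Slice sums replace aggregated SVD, and no power iteration is needed.

**(Average-case reductions)** LZ give three reductions. They use rejection kernels, removal of symmetry, a lemma for hiding diagonal entries, iterated reflection cloning, and spectral estimates for passing from recovery to detection. We take a $d$-partite block of the hypergraph and multiply each mode by one matrix. The block has no symmetry and no diagonal. Its cluster sizes are random, but amplification lets us repeat until they are exactly right. The same amplification turns recovery into detection, with no condition on the signal strength.

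**(Scope)** Theorems 1 and 2 concern exponents. LZ also prove finer statements, including unequal dimensions and the sharp detection constant of their Theorem 9, and they give evidence for the conjectures. We do not reprove these, or the guarantees for their particular procedures. No result of LZ is used below.

### 1.4. Related Literature

The second-moment method and the sum test follow the matrix case of Butucea and Ingster (2013). Contracting an independent copy of the data with preliminary estimates is a step in LZ's algorithms. Choo and d'Orsi (2021) combine it with searches over sparse vectors, and our rules (a) and (b) are essentially the two extreme cases of their method. Rule (c) is the degree thresholding of Kučera (1995). Rule (d) is tensor unfolding (Richard and Montanari, 2014; Zhang and Xia, 2018).

Turning an off-diagonal block of a planted clique instance into Gaussian data goes back to Ma and Wu (2015), and to Zhang and Xia (2018) for hypergraphs. Gaussian splitting is used by Brennan, Bresler and Huleihel (2018), who also pass from recovery to detection with two copies. Our two matrices are one-step versions of their lifting and reflection cloning. Brennan and Bresler (2020) multiply Gaussianized data by a contraction and restore the noise. They also use a many-query reduction to tensor PCA, assuming a small false-positive rate. Lemma 3 rests on the standard view of a binary-input Gaussian channel as a mixture of binary symmetric channels (Richardson and Urbanke, 2008).

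Hirahara and Shimizu (2024) study amplification for planted clique itself. Fu and Sohn (2026) give sharp low-degree thresholds for models close to $\mathrm{CHC}_R$, and Bresler and Harbuzova (2026) give further reductions to tensor PCA.

### 1.5. Organization

Section 2 fixes notation. Sections 3 and 4 treat recovery and detection, and Section 5 proves the computational lower bounds. Part (i) of the main theorems follows from Theorems 3 and 5, the upper bounds from Theorems 4 and 6, and hardness from Theorems 7–9. The appendices contain the proofs not given in the text.

## 2. Notation and Definitions

The risk of a test is its Type-I error plus its largest Type-II error over the class. The risk of a recovery algorithm is its largest probability of not returning $S(\mathcal X)$. Algorithms are randomized sequences indexed by the size, and they know the parameters. As in LZ, exact real computation and Gaussian sampling are allowed. Inequalities are asserted for large $n$.

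We write $g$ for a standard normal variable and use $\mathbb P(|g|>x)\le2e^{-x^2/2}$ freely. The norm $\|\cdot\|$ is Euclidean for vectors and tensors, and spectral for matrices.

**Lemma 1 (Gaussian Contraction).** *Given $y\sim N(x,I)$ and a matrix $A$ with $\|A\|\le1$, one can sample from $N(Ax,I)$ in polynomial time.*

*Proof.* Add independent $N(0,I-AA^\top)$ noise to $Ay$. ∎

We use two cases. Taking $t^{-1/2}(I,\dots,I)^\top$ *splits* $y$ into $t$ independent copies with law $N(x/\sqrt t,I)$. Taking $A^{\otimes d}$ *applies $A$ to each mode*, which changes the mean $a_1\circ\cdots\circ a_d$ into $Aa_1\circ\cdots\circ Aa_d$.

## 3. High-order Cluster Recovery: Statistical Limits and Polynomial-time Algorithms

### 3.1. $\mathrm{CHC}_R$ and $\mathrm{ROHC}_R$: Statistical Limits

**Theorem 3 (Statistical Lower Bound for Recovery).** *In either model, every recovery algorithm has risk at least $1-(n-1)^{-1}-\lambda k^{(d-1)/2}$. Under (A), this tends to $1$ when $\beta>(d-1)\alpha/2$.*

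### 3.2. $\mathrm{CHC}_R$ and $\mathrm{ROHC}_R$: Algorithms

Let $\mathcal U$ be the set of unit vectors obtained by normalizing vectors in $\{0,\pm1\}^n$ with between $1$ and $k$ nonzero entries.

**Algorithm 1 (Contract and Threshold).**

1. Split $\mathcal Y$ into two copies $\mathcal Y'$ and $\mathcal Y''$.
2. Compute unit vectors $u_1,\dots,u_d$ from $\mathcal Y'$ by one of four rules.
   - (a) Maximize $\langle\mathcal Y',u_1\circ\cdots\circ u_d\rangle$ over $\mathcal U^d$.
   - (b) Take $u_i=e_{j_i}$, where $(j_1,\dots,j_d)$ is the position of the largest entry of $|\mathcal Y'|$.
   - (c) Take $u_i=\mathbf 1/\sqrt n$.
   - (d) Take $u_i$ to be the top left singular vector of the $n\times n^{d-1}$ mode-$i$ unfolding of $\mathcal Y'$.
3. For each $i\in[d]$, output
$$\hat I_i=\big\{j:\ |\langle\mathcal Y'',u_1\circ\cdots\circ u_{i-1}\circ e_j\circ u_{i+1}\circ\cdots\circ u_d\rangle|>2\sqrt{\log n}\big\}.$$

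Rules (b)–(d) run in polynomial time.

**Theorem 4 (Guarantee of Algorithm 1).** *If $\mathcal X=0$, then all $\hat I_i$ are empty with probability $1-o(1)$. There is $C=C(d,C_1)$ such that the output is $S(\mathcal X)$ with probability $1-o(1)$, uniformly over the class, under the following conditions.*

| Rule | Model | Condition | Holds under (A) if |
|---|---|---|---|
| (a) | both | $\lambda k^{(d-1)/2}\ge C\sqrt{\log n}$ | $\beta<(d-1)\alpha/2$ |
| (b) | both | $\lambda\ge C\sqrt{\log n}$ | $\beta<0$ |
| (c) | CHC | $\lambda(k/\sqrt n)^{d-1}\ge C\sqrt{\log n}$ | $\beta<(d-1)(\alpha-1/2)$ |
| (d) | both | $\mu\ge C(n^{d/4}\vee\sqrt{k\log n})$ | $\beta<d\alpha/2-d/4$ |

## 4. High-order Cluster Detection: Statistical Limits and Polynomial-time Algorithms

### 4.1. $\mathrm{CHC}_D$ and $\mathrm{ROHC}_D$: Statistical Limits

**Theorem 5 (Statistical Lower Bounds for Detection).** *If $\lambda^2k^{d-1}\to0$, the minimax risk of $\mathrm{ROHC}_D$ tends to $1$. If also $\lambda^2k^{2d}/n^d\to0$, the same holds for $\mathrm{CHC}_D$. Under (A), the respective conditions hold when $\beta>\beta^s$.*

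### 4.2. $\mathrm{CHC}_D$ and $\mathrm{ROHC}_D$: Algorithms

**Theorem 6 (Guarantees for Detection).** *Under any condition of Theorem 4, the test that rejects when Algorithm 1 returns a nonempty set has risk tending to $0$. For CHC, put $\tau=\lambda k^d/n^{d/2}$. The sum test, which rejects when the entries of $\mathcal Y$ sum to more than $n^{d/2}\tau/2$, has risk tending to $0$ if $\tau\to\infty$. Under (A), this holds when $\beta<d\alpha-d/2$.*

## 5. Computational Lower Bounds

Throughout this section we assume (A). The conjectures are stated in Section 5.1.

**Theorem 7 (Computational Lower Bound of $\mathrm{CHC}_D$).** *Under Conjecture 1, if $\beta>(d\alpha-d/2)\vee0$, then $\mathrm{CHC}_D$ and $\mathrm{CHC}_R$ are hard.*

**Theorem 8 (Computational Lower Bound of $\mathrm{CHC}_R$).** *If $\beta>(d-1)(\alpha-1/2)\vee0$, then $\mathrm{CHC}_R$ is hard, under Conjecture 1 when $\alpha\le1/2$ and under Conjecture 2 when $\alpha>1/2$.*

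**Theorem 9 (Computational Lower Bounds of $\mathrm{ROHC}_D$ and $\mathrm{ROHC}_R$).** *Assume Conjecture 1, and assume (C) if $\alpha>1/2$. If $\beta>(d\alpha/2-d/4)\vee0$, then $\mathrm{ROHC}_D$ and $\mathrm{ROHC}_R$ are hard.*

### 5.1. Hypergraphic Planted Clique and Planted Dense Subgraph

To sample $\mathcal G_d(N,\kappa,q)$, choose a uniform $\kappa$-subset $K\subseteq[N]$. Make each $d$-subset $e\subseteq[N]$ an edge independently, with probability $q$ if $e\subseteq K$ and $1/2$ otherwise. In the null model all edge probabilities are $1/2$.

**Conjecture 1 (HPC Detection).** *If $\limsup\log_N\kappa<1/2$, then testing the null model against $\mathcal G_d(N,\kappa,1)$ is hard.*

**Conjecture 2 (HPDS Recovery).** *If $1/2<q<1-\Omega(1)$, $\liminf\log_N\kappa\ge1/2$ and $\limsup\log_N\big(\kappa^{d-1}(q-1/2)\big)<(d-1)/2$, then recovering $K$ from $\mathcal G_d(N,\kappa,q)$ is hard.*

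These are the conjectures of LZ, the second restricted to background density $1/2$. We will contradict them by algorithms whose risk tends to $0$ along an infinite sequence of $N$.

### 5.2. The Average-case Reduction

The reduction has three steps: amplify the given algorithm, replace edges by Gaussian variables, and try many random partitions of the vertices. The lemmas are proved in Appendix C.

**Lemma 2 (Amplification).** *Suppose one of the four problems is not hard. Then there is a polynomial-time algorithm $\psi$ that, along an infinite sequence of $n$, does the following with uniform error probability $n^{-\omega(1)}$.*

- *If $\mathcal X=0$, it outputs "null".*
- *If $\mathcal X/\log n$ is in the class, it outputs "signal" in the case of detection, and $S(\mathcal X)$ in the case of recovery.*

**Lemma 3 (Gaussianization).** *Let $1/2<q\le1$, $\rho=(2q-1)/(2q+1)$ and $\xi=\rho/\log N$. There is a polynomial-time map from hypergraphs to arrays $(W_e)$, indexed by the $d$-subsets of $[N]$, with the following property. Given $K$, the image of $\mathcal G_d(N,\kappa,q)$ is within total variation $o(1)$ of independent variables*

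$$W_e\sim N(\xi\,\mathbf 1\{e\subseteq K\},1).\tag{1}$$

*The same holds for the null model with $K=\emptyset$.*

We apply this map only once. At a cost of $o(1)$ in risk, we may therefore assume that (1) holds exactly.

**Algorithm 2 (Random Partitions).** The input is an array $(W_e)$ with $N=dm$, and an $n\times m$ matrix $A$ with $\|A\|\le1$. Perform $N^{2d+1}$ rounds of the following, with fresh randomness in each.

1. Draw a uniform bijection $\pi:[d]\times[m]\to[N]$.
2. Form the tensor $\mathcal T_{j_1,\dots,j_d}=W_{\{\pi(1,j_1),\dots,\pi(d,j_d)\}}$.
3. Apply $A$ to each mode by Lemma 1, and run $\psi$ on the result.

Put $S_i=\{j:\pi(i,j)\in K\}$. Distinct entries of $\mathcal T$ come from distinct sets $e$. Hence, given $K$ and $\pi$, the input to $\psi$ has law

$$N\big(\xi\,A\mathbf 1_{S_1}\circ\cdots\circ A\mathbf 1_{S_d},\ I\big).\tag{2}$$

**Lemma 4 (A Good Round Exists).** *Let $|K|=ds$ with $1\le s\le m$. Let $\mathcal F$ contain at least a fraction $1/m$ of the $s$-subsets of $[m]$. With probability at least $1-e^{-N}$, some round has $S_1,\dots,S_d\in\mathcal F$.*

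**Proposition 1 (Criterion for Hardness).** *Let $n^{\Omega(1)}\le m\le n$ and $\limsup\log_ms<1/2$. Let $A$ be an efficiently computable $n\times m$ matrix with $\|A\|\le1$, and let $\mathcal F$ be as in Lemma 4. Fix one of the two classes, and suppose it contains*

$$(\log n)^{-3}\,A\mathbf 1_{S_1}\circ\cdots\circ A\mathbf 1_{S_d}\qquad\text{for all }S_1,\dots,S_d\in\mathcal F.$$

*Then, under Conjecture 1, detection and recovery for that class are hard.*

*Proof.* Otherwise, take $\psi$ from Lemma 2. Given an HPC instance with $N=dm$ and $\kappa=ds$, apply Lemma 3 with $q=1$ and run Algorithm 2. Reject the null model if some round has an output other than "null". The running time is polynomial in $N$.

Under the null model, a union bound over the rounds bounds the error by $N^{2d+1}n^{-\omega(1)}=o(1)$.

Under the planted model, condition on $K$ and all the bijections, and consider the first round given by Lemma 4. Since $\xi=1/(3\log N)\ge(\log n)^{-2}$, the mean in (2), divided by $\log n$, is in the class. So this round rejects with probability $1-o(1)$.

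As $\limsup\log_N\kappa<1/2$, this contradicts Conjecture 1. ∎

### 5.3. Proofs of Computational Lower Bounds

It remains to choose $A$ and $\mathcal F$. Given $\theta\in(0,\alpha)$, let $\ell$ be the largest power of two not exceeding $n^\theta$, and put

$$s=\lfloor k/\ell\rfloor=n^{\alpha-\theta+o(1)}.$$

**Proof of Theorem 7.** If $\alpha\in\{0,1\}$, the hypothesis gives $\beta>\beta^s$, and Theorems 3 and 5 apply. Otherwise we can choose

$$(2\alpha-1)\vee0<\theta<\min\{\alpha,2\beta/d\}.$$

Put $m=\lfloor n/\ell\rfloor-1$. Then $\log_ms\to(\alpha-\theta)/(1-\theta)<1/2$.

Take disjoint sets $J_1,\dots,J_m\subseteq[n]$ with $|J_1|=k-(s-1)\ell\in[\ell,2\ell)$ and $|J_j|=\ell$ for $j>1$. Let $A$ have columns $(2\ell)^{-1/2}\mathbf 1_{J_j}$. They are orthogonal and have norm at most $1$, so $\|A\|\le1$.

Let $\mathcal F$ consist of the $s$-sets containing $1$, a fraction $s/m$ of all $s$-sets. For $S\in\mathcal F$ we have $A\mathbf 1_S=(2\ell)^{-1/2}\mathbf 1_I$ with $|I|=k$ exactly. Finally, $\theta<2\beta/d$ gives $(2\ell)^{-d/2}\ge\lambda(\log n)^3$. Proposition 1 applies. ∎

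**Proof of Theorem 8.** The case $\alpha\le1/2$ is Theorem 7, and the case $\alpha=1$ is Theorem 3. For $1/2<\alpha<1$, choose

$$(d-1)(\alpha-1/2)<\gamma<\min\{\beta,(d-1)\alpha/2\}.$$

The parameters $N=dn$, $\kappa=dk$ and $q=1/2+n^{-\gamma}$ satisfy the hypotheses of Conjecture 2. Lemma 3 gives $\xi=n^{-\gamma+o(1)}$.

Suppose $\mathrm{CHC}_R$ is not hard, and take $\psi$ from Lemma 2. Split $W$ into two copies $W'$ and $W''$. Run Algorithm 2 on $W'$ with $m=n$ and $A=I$. Each output $(\hat I_1,\dots,\hat I_d)$ gives a candidate $\bigcup_i\pi(\{i\}\times\hat I_i)$, and we keep the candidates of size $\kappa$. Apply Lemma 4 with $\mathcal F$ the family of all $k$-sets. Since $\xi/\sqrt2\ge\lambda\log n$, the list contains $K$ with probability $1-o(1)$.

Return the candidate $L$ that maximizes $\sum_{e\subseteq L}W''_e$. Given $K$, the list is independent of $W''$. For a candidate $L\ne K$, the score of $K$ minus that of $L$ has law $N(D\xi/\sqrt2,2D)$, where

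$$D=\binom\kappa d-\binom{|K\cap L|}d\ge\binom{\kappa-1}{d-1}.$$

This difference is nonpositive with probability at most $e^{-D\xi^2/8}$. Moreover $D\xi^2\ge n^{(d-1)\alpha-2\gamma+o(1)}=n^{\Omega(1)}$. A union bound over the polynomially many candidates shows that we return $K$ with probability $1-o(1)$. This contradicts Conjecture 2. ∎

**Proof of Theorem 9.** For $\alpha\le1/2$, use Theorem 7 and $\mathscr X_{\rm CHC}\subseteq\mathscr X_{\rm ROHC}$. For $\alpha>1/2$, choose

$$\alpha-1/2<\theta<\min\{\alpha,2\beta/d\}.$$

Put $B=\lfloor n/\ell\rfloor$ and $m=B\ell$. Then $\log_ms\to\alpha-\theta<1/2$.

Divide $[m]$ into $B$ blocks of length $\ell$. Let $H$ be the $\ell\times\ell$ Sylvester–Hadamard matrix, which has entries $\pm1$ and orthogonal columns. Let $A$ be $\ell^{-1/2}\operatorname{diag}(H,\dots,H)$ with $n-m$ zero rows appended. Its columns are orthonormal. Set

$$\varepsilon=\frac{1-1/C_1}2,\qquad r=\Big\lceil\frac{\log n}{2\log(n/k)}\Big\rceil.$$

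By (C), we have $s/B\le2k/n\le\varepsilon/2$, $r\le\log n$ and $r<C_2-1$. Let $\mathcal F$ consist of the $s$-sets in which

- at most $\varepsilon s$ elements share their block with another element, and
- no block contains more than $r$ elements.

*The family is large.* Draw $s$ elements of $[m]$ without replacement. Any $j$ specified draws fall in a common block with probability at most $B^{1-j}$. The expected number of elements sharing a block is thus at most $s^2/B\le\varepsilon s/2$. By Markov's inequality, the first requirement fails with probability at most $1/2$. The second fails with probability at most

$$\binom s{r+1}B^{-r}\le\frac{s\,(2k/n)^r}{(r+1)!}\le s\,(k/n)^r\le\frac s{\sqrt n}\to0.$$

So $\mathcal F$ contains at least a fraction $1/2-o(1)$ of all $s$-sets.

*Its images lie in the class.* For $S\in\mathcal F$, the vector $v=A\mathbf 1_S/\sqrt s$ has norm $1$. The entries of $\sqrt{s\ell}\,v$ are integers of magnitude at most $r$. They vanish on unoccupied blocks and equal $\pm1$ on singly occupied blocks. Since $k-\ell<s\ell\le k$ and $r\ell/k\to0$,

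$$k/C_1=(1-2\varepsilon)k\le(1-\varepsilon)s\ell\le\|v\|_0\le k,$$

and each nonzero entry satisfies

$$k^{-1/2}\le|v_j|\le(r+o(1))k^{-1/2}\le C_2k^{-1/2}.$$

Hence $v\in\mathcal V_{n,k}$. The tensor $A\mathbf 1_{S_1}\circ\cdots\circ A\mathbf 1_{S_d}$ has strength $s^{d/2}$, which is at least $\mu(\log n)^3$ because $\theta<2\beta/d$. Proposition 1 applies. ∎

## 6. Discussion and Future Work

The three computational thresholds correspond to three matrices in Algorithm 2: one that repeats coordinates, the identity, and one with Hadamard blocks. The conjectures are needed only in the weak form that no polynomial-time algorithm has vanishing risk along an infinite sequence.

Two questions remain. The first is whether (C) can be removed under Conjecture 1. It enters only because several clique vertices can fall in one block, which the partite conjecture of Brennan and Bresler (2020) excludes by assumption. The second is whether the symmetric versions of these models admit an equally short treatment, since our reduction uses different vertices in different modes.

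## Appendix A. Proofs of Statistical Bounds for $\mathrm{CHC}_R$ and $\mathrm{ROHC}_R$

### A.1. Proof of Theorem 3

It suffices to treat the smaller class. Fix $\mathcal X_0=\lambda\mathbf 1_{I_1}\circ\cdots\circ\mathbf 1_{I_d}$. Exchanging one element of $I_1$ for one outside it gives $k(n-k)\ge n-1$ signals with distinct supports. For one of them, say $\mathcal X_1$, the algorithm returns $S(\mathcal X_1)$ with probability at most $1/(n-1)$ under $\mathcal X_0$.

By Pinsker's inequality, the total variation distance between the two laws is at most $\|\mathcal X_1-\mathcal X_0\|/2\le\lambda k^{(d-1)/2}$. So the success probability under $\mathcal X_1$ is at most $(n-1)^{-1}+\lambda k^{(d-1)/2}$. ∎

### A.2. Proof of Theorem 4

Given $\mathcal Y'$, each of the $dn$ statistics in Step 3 is Gaussian with variance $1$. With probability at least $1-2d/n$, all are within $2\sqrt{\log n}$ of their means. This proves the claim for $\mathcal X=0$.

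Otherwise, each copy has mean $\nu\,v_1\circ\cdots\circ v_d$ with $\nu\ge\mu/\sqrt2$. Put $\eta=\min_i|\langle u_i,v_i\rangle|$. The statistic indexed by $(i,j)$ has mean $\nu(v_i)_j\prod_{h\ne i}\langle u_h,v_h\rangle$. This vanishes off the support, and has magnitude at least $\lambda(\eta\sqrt k)^{d-1}/\sqrt2$ on it. Recovery is therefore exact provided that

$$\lambda(\eta\sqrt k)^{d-1}\ge6\sqrt{\log n}.\tag{3}$$

We bound $\eta$ for each rule. The events below have probability $1-o(1)$, and in each case (3) follows for large $C$.

**Rule (a).** Since $|\mathcal U|\le(2n+1)^k$, the noise in the objective has magnitude at most $w=2\sqrt{dk\log(2n+1)}$ throughout $\mathcal U^d$. The normalized sign vector of $v_i$ belongs to $\mathcal U$. Its inner product with $v_i$ is at least $\sqrt{\|v_i\|_0/k}\ge C_1^{-1/2}$. The maximizer thus satisfies

$$\eta\ge\prod_i|\langle u_i,v_i\rangle|\ge C_1^{-d/2}-2w/\nu\ge C_1^{-d/2}/2,$$

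where we used $\mu\ge C\sqrt{k\log n}$.

**Rule (b).** All noise entries have magnitude at most $2\sqrt{d\log n}$, and all nonzero means have magnitude at least $\lambda/\sqrt2$. So the largest entry lies in the support, and $\eta\ge k^{-1/2}$.

**Rule (c).** In CHC we have $v_i=\mathbf 1_{I_i}/\sqrt k$, so $\eta=\sqrt{k/n}$.

**Rule (d).** Write the unfolding as $M=\nu v_ia^\top+Z$. Here $a$ is a unit vector and $Z$ is an $n\times p$ standard Gaussian matrix with $p=n^{d-1}\ge n$. With probability at least $1-2e^{-x^2/2}$, all singular values of $Z$ are within $\sqrt n+x$ of $\sqrt p$ (Davidson and Szarek, 2001, Theorem II.13). Taking $x=\sqrt n$ gives $\|ZZ^\top-pI\|\le8n^{d/2}$. Also $\|Za\|\le2\sqrt n$. Hence

$$MM^\top-pI=\nu^2v_iv_i^\top+\Delta,\qquad\|\Delta\|\le4\nu\sqrt n+8n^{d/2}.$$

Comparing the quadratic form at its maximizer $u_i$ and at $v_i$ gives $\langle u_i,v_i\rangle^2\ge1-2\|\Delta\|/\nu^2$. Since $\mu\ge Cn^{d/4}$ and $d\ge2$, we obtain $\eta\ge1/2$. ∎

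## Appendix B. Proofs of Statistical Bounds for $\mathrm{CHC}_D$ and $\mathrm{ROHC}_D$

### B.1. Proof of Theorem 5

Use the prior $\mathcal X=\lambda\,a_1\circ\cdots\circ a_d$ with independent factors. For CHC, each $a_i$ is the indicator of a uniform $k$-set. For ROHC, its nonzero entries also receive independent uniform signs. Every test has risk at least $1-\frac12\sqrt{\chi^2}$, where $\chi^2$ is the divergence of the resulting mixture from the null law.

Let $\mathcal X'$ be an independent copy of $\mathcal X$. The overlaps $G_i=\langle a_i,a_i'\rangle$ are independent copies of one variable $G$. The Gaussian moment formula, the AM–GM inequality and convexity of the exponential give

$$1+\chi^2=\mathbb Ee^{\langle\mathcal X,\mathcal X'\rangle}=\mathbb Ee^{\lambda^2G_1\cdots G_d}\le\mathbb Ee^{\lambda^2\sum_i|G_i|^d/d}\le\mathbb Ee^{\lambda^2|G|^d}.$$

Put $U=G-\mathbb EG$. Since $|U|\le k$,

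$$|G|^d\le2^d\big(|\mathbb EG|^d+k^{d-2}U^2\big).$$

In both models, $\mathbb Ee^{xU}\le e^{kx^2/2}$ for all real $x$. For ROHC, given the supports, $G$ is a sum of at most $k$ independent signs. For CHC, it is a sum of $k$ zero–one draws without replacement. Its moment generating function is at most that for draws with replacement (Hoeffding, 1963, Theorem 4), to which Hoeffding's lemma applies.

Thus, for $0\le t<1/2$ and an independent standard normal $g$,

$$\mathbb Ee^{tU^2/k}=\mathbb Ee^{\sqrt{2t/k}\,gU}\le\mathbb Ee^{tg^2}=(1-2t)^{-1/2}.$$

Taking $t=2^d\lambda^2k^{d-1}$ yields

$$1+\chi^2\le\exp\big(2^d\lambda^2|\mathbb EG|^d\big)\,\big(1-2^{d+1}\lambda^2k^{d-1}\big)^{-1/2}.$$

Finally, $\mathbb EG=0$ for ROHC and $\mathbb EG=k^2/n$ for CHC. So $\chi^2\to0$ under the stated conditions. ∎

### B.2. Proof of Theorem 6

The first assertion is contained in Theorem 4. For the second, the sum of the entries divided by $n^{d/2}$ is Gaussian with variance $1$. Its mean is $0$ under the null and at least $\tau$ under the alternative. ∎

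## Appendix C. Average-Case Reduction

### C.1. Proof of Lemma 2

There are $c>0$ and a polynomial-time algorithm $\phi$ with risk at most $1/2-c$ for infinitely many $n$. Split the input into $t=\lfloor(\log n)^2\rfloor$ copies. For each copy, permute the first mode uniformly at random, run $\phi$, and undo the permutation in the output. In the case of recovery, replace an output whose first set is $\emptyset$ or $[n]$ by "null". Since $1\le k<n$, this never discards a true support.

Let $\psi$ return the output of more than half of the runs, if there is one, and "null" otherwise.

If $\mathcal X/\log n$ is in the class, so are $\mathcal X/\sqrt t$ and its permuted versions. The runs are independent, and each is correct with probability at least $1/2+c$. By Hoeffding's inequality, $\psi$ errs with probability at most $e^{-2c^2t}=n^{-\omega(1)}$. The same argument applies when $\phi$ is a test and $\mathcal X=0$.

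Now let $\phi$ be a recovery algorithm and $\mathcal X=0$. Each permuted copy is independent of the permutation applied to it. Once the permutation is undone, the first set in the output is therefore uniform given its size. Since $\binom nj\ge n$ for $0<j<n$, each particular non-null output has probability at most $1/n$.

Consequently, any specified $\lfloor t/2\rfloor+1$ runs agree on a non-null output with probability at most $n^{-\lfloor t/2\rfloor}$. A union bound gives an error probability of at most $2^tn^{-\lfloor t/2\rfloor}=n^{-\omega(1)}$. ∎

### C.2. Proof of Lemma 3

Keep each edge independently with probability $2/(2q+1)$. Put $b_e=1$ if $e$ is a retained edge, and $b_e=-1$ otherwise. Then $\mathbb Eb_e=\rho$ for $e\subseteq K$, and $\mathbb Eb_e=-\rho$ for all other $e$.

Put $a=\xi/2$. Independently for each $e$, draw $R=|a+g|$, and then draw a sign $\sigma$ with conditional mean $\min\{1,\tanh(aR)/\rho\}$. Output

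$$W_e=a+b_e\sigma R.$$

The magnitude of an $N(\pm a,1)$ variable has the law of $R$. Given that magnitude, its sign has mean $\pm\tanh(aR)$. The sign $b_e\sigma$ has exactly this conditional mean when $R\le2\log N$, because then $\tanh(aR)\le aR\le\rho$.

Thus the law of $W_e$ is within total variation $\mathbb P(R>2\log N)\le2e^{-(\log N)^2/2}$ of $N(a\pm a,1)$. Summing over at most $N^d$ sets $e$ completes the proof. ∎

### C.3. Proof of Lemma 4

In one round, the probability that $(|S_1|,\dots,|S_d|)=(s_1,\dots,s_d)$ is proportional to $\prod_i\binom m{s_i}$, subject to $\sum_is_i=ds$. By log-concavity of the binomial coefficients, $(s,\dots,s)$ is a most likely value. There are at most $(m+1)^d$ values, so its probability is at least $(m+1)^{-d}$.

Given these sizes, the $S_i$ are independent uniform $s$-subsets of $[m]$. They all belong to $\mathcal F$ with probability at least $m^{-d}$. Each round is therefore good with probability at least $N^{-2d}$. The bijections are independent, so all $N^{2d+1}$ rounds fail with probability at most $e^{-N}$. ∎
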